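\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}

\title{Complementing Unary Unambiguous Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nondeterministic finite automaton (NFA) is unambiguous (a UFA) if no word has two accepting runs. Over a one-letter alphabet, complementing a UFA with $n$ states was known to cost between $n^{(\log\log\log n)^{\Omega(1)}}$ states (Raskin, 2018) and $n^{\log n+O(1)}$ states (Czerwi\'nski et al., 2023). We close this gap: the cost is $n^{\Theta(\log n/\log\log n)}$, whether or not the automaton for the complement has to be unambiguous. The lower bound adapts the covering of rejecting states by orbits, which Jecker, Mazzocchi and Wolf used to decompose permutation automata, and applies it to a set system of Pabbaraju. We prove the same tight bound for the union of two unary UFAs, where the previous lower bound was quadratic. For the separation of two disjoint unary NFAs by a UFA we also determine the leading constant: the cost is $n^{(1/2+o(1))\log n/\log\log n}$. For comparison, we show that complementing permutation UFAs over arbitrary alphabets costs $n^{\Theta(\log n)}$ states.
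\end{abstract}

\section{Introduction}

Unambiguity is a compromise between determinism and nondeterminism. An unambiguous automaton may guess, but at most one sequence of guesses can succeed. Such automata can be much smaller than deterministic ones (DFAs), and yet their inclusion problem is decidable in polynomial time~\cite{SH85}. Their weak point is the Boolean operations. Colcombet~\cite{Col15} conjectured that UFAs can be complemented at polynomial cost, and Raskin~\cite{Ras18} showed that this already fails for \emph{unary} automata, whose alphabet has one letter. The true cost in the unary case has remained open.

We determine it, together with the cost of two related operations. All automata in the following list are unary, and the given ones have at most $n$ states.
\begin{center}
\begin{tabular}{lll}
 & Given & Wanted\\\hline
\textsc{Complement} & a UFA for $L$ & a UFA, or just an NFA, for $\overline{L}$\\
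\textsc{Union} & UFAs for $L_1$ and $L_2$ & a UFA for $L_1\cup L_2$\\
\textsc{Separation} & NFAs for disjoint $L_1$ and $L_2$ & a UFA for some $L$ with $L_1\subseteq L\subseteq\overline{L_2}$
\end{tabular}
\end{center}
The \emph{cost} of a problem is the number of states that the wanted automaton needs in the worst case. Throughout the paper we write
\[
\lambda(n)=\frac{\log n}{\log\log n}.
\]

\paragraph{Example.}
The following language is in the spirit of~\cite{Okh12}. Identify a unary word with its length, fix three distinct primes $p,q,r$, and let $L$ be the union of
\[
\{x : p\nmid x,\ q\mid x\},\qquad \{x : q\nmid x,\ r\mid x\},\qquad \{x : r\nmid x,\ p\mid x\}.
\]
These sets are pairwise disjoint, so three cycles with $pq+qr+rp$ states in total form a UFA for $L$. An NFA for $\overline L$ accepts some long multiple $x$ of $pqr$ by a run containing a simple cycle, say of length $\ell$. It then also accepts $x+qr\ell$. This number lies in $L$ unless $p$ divides $\ell$. By symmetry $pqr$ divides $\ell$. Each cycle of the UFA looks at two primes, but a single cycle of the complement must look at all three.

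\paragraph{Covering rejecting states.}
Our starting point is the work of Jecker, Mazzocchi and Wolf~\cite{JMW21} on a different question: when is a permutation DFA an intersection of smaller DFAs? Building on~\cite{KM15}, they show that this happens exactly when each rejecting state is \emph{covered}, meaning that it lies in a set of rejecting states whose orbit is small. They then encode hitting set problems into the choice of covers. Writing $L$ as an intersection of DFAs is the same as writing $\overline L$ as a union of DFAs, which is a special kind of NFA. We show that an arbitrary NFA for $\overline L$ still yields covers. To make complementation expensive, it is then enough to build a UFA for which covering one state requires a large hitting set.

\paragraph{Related work.}
Okhotin~\cite{Okh12} found the cost of determinising unary UFAs, and proved a nearly quadratic lower bound for complementing them. Raskin~\cite{Ras18} raised it to $n^{(\log\log\log n)^{\Omega(1)}}$, even for NFAs, and asked for an improvement. Both encode information in residues modulo primes, as we do. D\k{e}bski~\cite{Deb17} proved the upper bound $n^{O(\log n)}$, which Czerwi\'nski et al.~\cite{CDG23} sharpened to $n^{\log n+O(1)}$. The best lower bound for \textsc{Union} recorded in~\cite{CDG23} is $n(n-1)$. We know of no earlier bound specific to unary \textsc{Separation}.

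Over two letters, G\"o\"os, Kiefer and Yuan~\cite{GKY22} proved lower bounds $n^{\widetilde\Omega(\log n)}$ for all three problems, by way of communication complexity. Their bound for the complement uses the unambiguous DNFs of Balodis et al.~\cite{BBG21}. Pabbaraju~\cite{Pab26} recently gave optimal unambiguous DNFs, and his construction is an essential ingredient of our lower bounds for the complement.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r||c|c|c|}
\hline
 & Earlier lower bound & Earlier upper bound & This paper\\\hline\hline
Unary \textsc{Complement} & $n^{(\log\log\log n)^{\Omega(1)}}$ \cite{Ras18} & $n^{\log n+O(1)}$ \cite{CDG23} & $n^{\Theta(\lambda(n))}$\\\hline
Unary \textsc{Union} & $n(n-1)$ \cite{Okh12,CDG23} & $n^{\log n+O(1)}$ \cite{CDG23} & $n^{\Theta(\lambda(n))}$\\\hline
Unary \textsc{Separation} & -- & -- & $n^{(1/2+o(1))\lambda(n)}$\\\hline
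Permutation \textsc{Complement} & -- & -- & $n^{\Theta(\log n)}$\\\hline
\end{tabular}
\caption{Worst-case number of states, where $\lambda(n)=\log n/\log\log n$.}\label{fig:table}
\end{figure}

\paragraph{Contribution.}
Figure~\ref{fig:table} lists our bounds. The paper is organised as follows.

\smallskip\noindent\textbf{Section~\ref{sec:perm}:}
We extract covers from NFAs, and recall Pabbaraju's set system. As a first application, we show that complementing permutation UFAs costs $n^{\Theta(\log n)}$ states (Theorem~\ref{thm:perm}).

\smallskip\noindent\textbf{Section~\ref{sec:unary}:}
We prove our main result: unary \textsc{Complement} costs $n^{\Theta(\lambda(n))}$ states (Theorem~\ref{thm:main}). The factor $\log\log n$ saved over the permutation case comes from the scarcity of small primes.

\smallskip\noindent\textbf{Section~\ref{sec:union}:}
We settle unary \textsc{Union} (Theorem~\ref{thm:union}) and \textsc{Separation} (Theorem~\ref{thm:sep}). The first needs a new hard function, since the one in~\cite{GKY22} loses logarithmic factors.

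\section{Definitions}

We write $\N=\{0,1,2,\ldots\}$ and $[k]=\{1,\ldots,k\}$. Logarithms are in base $2$. A \emph{class} is a set $r+q\Z$ with $q\geq1$, and $q$ is its \emph{modulus}. The \emph{weight} of a finite family of classes is the sum of its distinct moduli. We rely on two classical facts.

\smallskip\noindent\textbf{Chinese remainder theorem:}
The classes $r+q\Z$ and $r'+q'\Z$ meet if and only if $r\equiv r'$ modulo $\gcd(q,q')$.

\smallskip\noindent\textbf{Chebyshev's bounds:}
There are $\Theta(x/\log x)$ primes up to $x$, and for $x\geq1$ there is one in $[x,2x]$. In particular the $m$-th prime is $O(m\log m)$, and for large $k$ the interval $(6k,k^3]$ contains at least $16k^2$ primes.

\paragraph{Automata.}
An NFA $\langle\Sigma,Q,I,\delta,F\rangle$ has a set $I$ of initial states and a set $F$ of accepting states. Insisting on a single initial state adds at most one state, which does not affect our asymptotic bounds. An NFA is a \emph{UFA} if each word has at most one accepting run. The product of two UFAs is a UFA for the intersection of their languages. If the languages are disjoint, placing the automata side by side gives a UFA for their union. In a \emph{permutation} automaton each letter acts as a bijection of $Q$, and we write $q\cdot w$ for the state reached from $q$ by the word $w$.

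\paragraph{Unary automata.}
We view a unary language as a subset of $\N$. It is \emph{cyclic with period $\Pi$} if membership depends only on the residue modulo $\Pi$. In that case we also regard it as a subset of $\Z$. The next two propositions translate between unary automata and classes.

\begin{proposition}\label{prop:cycles}
Suppose that $L\subseteq\N$ agrees on all $x\geq t$ with the union of a family of classes of weight $s$. Then $L$ has an NFA with $s+t$ states, which is unambiguous if the classes are pairwise disjoint.
\end{proposition}
\begin{proof}
Take one cycle $\Z/q\Z$ for each modulus $q$, and make $r$ accepting if $r+q\Z$ is in the family. A path of $t$ states handles the inputs below $t$, and then branches to the state $t\bmod q$ of every cycle. If $t=0$, these states are initial.
\end{proof}

The converse is Chrobak's normal form~\cite{Chr86,To09}. Its unambiguous version is due to Jiang, McDowell and Ravikumar~\cite[Theorem~2.2]{JMR91}.

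\begin{proposition}\label{prop:normal}
For every unary NFA with $n$ states there is a family of classes of weight at most $n$ whose union agrees with the language on all $x\geq t$, for some $t=O(n^2)$. If the NFA is unambiguous, the classes can be chosen pairwise disjoint.
\end{proposition}

\section{Complements of Permutation UFAs}\label{sec:perm}

We begin with permutation automata, where covers appear in their general form.

\begin{theorem}\label{thm:perm}
The complement of a permutation UFA with $n$ states is recognised by a permutation UFA with at most $n^{2\log n+2}$ states. Conversely, for all large $n$ there is a permutation UFA with at most $n$ states and $O(\log^2 n)$ letters such that every NFA for its complement has $n^{\Omega(\log n)}$ states.
\end{theorem}

The lower bound rests on two statements, both of which are used again in Section~\ref{sec:unary}:
\begin{itemize}
\item a small NFA for the complement covers each rejected group element by a subgroup of small index (Lemma~\ref{lem:cover});
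\item there are pairwise incompatible conditions, each on $O(k)$ variables, that can only be ruled out together by fixing $\Omega(k^2)$ variables (Proposition~\ref{prop:pairs}).
\end{itemize}

\subsection{Covers and hitting sets}

Let $\eta\colon\Sigma^*\to G$ be a surjective morphism onto a finite group, and let $X\subseteq G$. A subgroup $K$ \emph{covers} an element $g\notin X$ if $Kg\cap X=\varnothing$. To compare with~\cite{JMW21}, consider the permutation DFA for $\eta^{-1}(X)$ whose states are the elements of $G$. The orbit of the subset $K$ consists of its $[G:K]$ right cosets, and $Kg$ is a member of this orbit that contains $g$ and only rejecting states.

\begin{lemma}\label{lem:cover}
If the complement of $\eta^{-1}(X)$ has an NFA with $s$ states, then every $g\in G\setminus X$ is covered by a subgroup of index at most $s^2$.
\end{lemma}
\begin{proof}
Call a strongly connected component of the NFA \emph{complete} if every word labels a path inside it. For each incomplete component, pick a word that labels no path inside it. Concatenate these words, and append a suffix so that the resulting word $z$ satisfies $\eta(z)=1$. Then $z$ labels no path inside an incomplete component.

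Let $\eta(u)=g$. The word $z^su$ has an accepting run. Among the $s+1$ states that this run visits after the prefixes $z^0,\ldots,z^s$, some state $b$ occurs twice. Hence $z$ labels a path inside the component $C$ of $b$, and $C$ is complete. Let
\[
K=\{\eta(v) : v\text{ labels a path from $b$ to $b$}\}.
\]
This is a submonoid of a finite group, hence a subgroup. Inserting a loop $v$ at the first of the two visits gives an accepted word with image $\eta(v)g$. So $K$ covers $g$.

For each $c\in C$, fix a word $u_c$ leading from $b$ to $c$ and a word $v_c$ leading back. Every $h\in G$ is the image of a word, and this word labels a path from some $c\in C$ to some $c'\in C$. Then $\eta(u_c)\,h\,\eta(v_{c'})\in K$. Since there are at most $s^2$ pairs $(c,c')$, we get $|G|\leq s^2|K|$.
\end{proof}

A \emph{condition} on a set $V$ is a pair $(P,N)$ of disjoint subsets of $V$. A set $Y\subseteq V$ \emph{satisfies} it if $P\subseteq Y$ and $N\cap Y=\varnothing$. In particular $P$ satisfies $(P,N)$. The following construction is Pabbaraju's~\cite{Pab26}, with random orders in place of hash functions. We include the proof to have explicit constants.

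\begin{proposition}[Pabbaraju]\label{prop:pairs}
For every $k\geq1$ there is a family of at most $k2^k$ conditions on $V=[k]\times[k]$ such that:
\begin{enumerate}
\item every condition $(P,N)$ has $P\neq\varnothing$ and $|P|+|N|\leq7k$;
\item no subset of $V$ satisfies two of the conditions;
\item a set that meets $P$ for every condition $(P,N)$ has more than $k^2/2$ elements.
\end{enumerate}
\end{proposition}
\begin{proof}
For each unordered pair $\{i,j\}\subseteq[k]$, draw independently a uniformly random linear order on $[k]$. For $S\subseteq[k]$ with $|S|\geq k/2$, let $N_{ij}(S)$ be the initial segment of this order that ends with the first element of $S$. For each $i\in[k]$ and each such $S$, take the condition
\[
P_{i,S}=\{i\}\times S,\qquad
N_{i,S}=\bigl(\{i\}\times([k]\setminus S)\bigr)\cup\bigcup_{j\neq i}\{j\}\times N_{ij}(S).
\]

Two conditions with the same $i$ disagree on an element of $\{i\}\times[k]$. Now consider $(i,S)$ and $(j,S')$ with $i\neq j$. By symmetry, assume that in the order of $\{i,j\}$ the first element $m$ of $S'$ comes no later than the first element of $S$. Then $(j,m)\in N_{i,S}\cap P_{j,S'}$. This proves Item~2. A set that meets every $P_{i,S}$ contains more than $k/2$ elements of each $\{i\}\times[k]$, which proves Item~3.

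For Item~1, we have $\Pr[|N_{ij}(S)|>t]\leq2^{-t}$. Hence the expectation of $(3/2)^{|N_{ij}(S)|}$ is at most $\sum_{t\geq1}(3/4)^t=3$. By independence and Markov's inequality, $\sum_{j\neq i}|N_{ij}(S)|\geq6k$ holds with probability at most $3^k(2/3)^{6k}$. The union bound over all $(i,S)$ gives $k(128/243)^k<1$, so some choice of orders satisfies Item~1.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perm}}

\paragraph{Lower bound.}
Take the conditions of Proposition~\ref{prop:pairs}. Let $G=S_3^V$ be a product of symmetric groups on $\{1,2,3\}$, with two generating letters for each factor. For $g\in G$, let $Y(g)$ be the set of $v$ such that $g_v$ moves the point $1$. Let $X$ be the set of $g$ such that $Y(g)$ satisfies one of the conditions. A permutation DFA with state set $\{1,2,3\}^{P\cup N}$ checks the condition $(P,N)$. Side by side, these DFAs form a permutation UFA for $\eta^{-1}(X)$ with at most $k2^k3^{7k}=2^{O(k)}$ states.

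Suppose that the complement has an NFA with $s$ states. The identity is not in $X$, so Lemma~\ref{lem:cover} gives a subgroup $K$ disjoint from $X$ with $[G:K]\leq s^2$. Let $Z$ be the set of $v$ such that $K$ does not contain the $3$-cycles of the factor $v$. If $Z$ missed some $P$, then $K$ would contain a product $g$ of $3$-cycles with $Y(g)=P$, and $g$ would be in $X$. Hence $|Z|>k^2/2$.

Order $V$ linearly. Let $K_v^+$ be the projection to the factor $v$ of those elements of $K$ that are trivial before $v$. Define $K_v^-$ likewise from the elements that are trivial after $v$. Then $|K|=\prod_v|K_v^+|=\prod_v|K_v^-|$. So at most $2\log[G:K]$ indices $v$ have $K_v^+\neq S_3$ or $K_v^-\neq S_3$. For any other $v$, choose an element of $K$ that is trivial before $v$ and one that is trivial after $v$, carrying different transpositions at $v$. Their commutator is a $3$-cycle at $v$ and is trivial elsewhere, so $v\notin Z$. Thus $|Z|\leq4\log s$ and $s>2^{k^2/8}$. It remains to take $k=\Theta(\log n)$.

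\paragraph{Upper bound.}
We follow Yannakakis' protocol for cliques and independent sets~\cite{Yan91}. Call two distinct states \emph{adjacent} if both lie in $I\cdot u$ for some word $u$. Every word acts as an automorphism of this graph. The set $I$ is a clique, and by unambiguity no two states of $F$ are adjacent.

Fix an order on $Q$. Given a word $w$, we search for a \emph{witness}, that is, a state $p\in I$ with $p\cdot w\in F$. We may ask for the image or the preimage of a state under $w$. We maintain a set $U$ containing every witness, and its image $U'=U\cdot w$. Both are determined by the answers received, and initially $U=U'=Q$. Repeat the following steps.
\begin{enumerate}
\item Suppose that some $p\in I\cap U$ has at most $|U|/2$ neighbours in $U$. Take the first such $p$ and ask for $q=p\cdot w$. If $q\in F$, accept. Otherwise a witness must be a neighbour of $p$, so keep only the neighbours of $p$ in $U$ and those of $q$ in $U'$.
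\item Otherwise, suppose that some $q\in F\cap U'$ has more than $|U|/2$ neighbours in $U'$. Take the first such $q$ and ask for its preimage $p$. If $p\in I$, accept. Otherwise the image of a witness is neither $q$ nor a neighbour of $q$. Delete $p$ and its neighbours from $U$, and $q$ and its neighbours from $U'$.
\item If neither case applies, reject.
\end{enumerate}
Rejecting is correct, because a witness has as many neighbours in $U$ as its image has in $U'$.

Each round that does not stop at least halves $|U|$. So at most $d=\lfloor\log n\rfloor+1$ questions are asked, and there are at most $n^d$ complete sequences of answers. The words producing one such sequence are those satisfying certain equations $p_i\cdot w=q_i$, for $1\leq i\leq j$ with $j\leq d$. They are recognised by a permutation DFA with state set $Q^j$. These languages are pairwise disjoint. The DFAs of the rejecting sequences therefore form a permutation UFA for the complement, with at most $n^{2d}$ states.\qed

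\section{Complements of Unary UFAs}\label{sec:unary}

We now turn to one-letter alphabets. The automata need not be permutation automata.

\begin{theorem}\label{thm:main}
The complement of a unary UFA with $n$ states is recognised by a UFA with at most $n^{(1/4+o(1))\lambda(n)}$ states. Conversely, for all large $n$ there is a unary UFA with at most $n$ states such that every NFA for its complement has $n^{\Omega(\lambda(n))}$ states.
\end{theorem}

Both bounds count prime factors:
\begin{itemize}
\item a modulus that covers the integer $0$ can be forced to have quadratically more prime factors than the cycles of the UFA (Lemma~\ref{lem:lower});
\item once the small primes have been dealt with, about $\lambda(n)/2$ refinements of a class decide membership (Lemma~\ref{lem:refine}).
\end{itemize}

\subsection{Proof of the lower bound}

\begin{lemma}\label{lem:lower}
For all large $k$ there is a unary UFA with at most $k^{23k}$ states such that every NFA for its complement has more than $k^{k^2/4}$ states.
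\end{lemma}
\begin{proof}
Take the conditions of Proposition~\ref{prop:pairs}. Assign distinct primes $p_v\in(6k,k^3]$ to the elements $v\in V$, and let $\Pi$ be their product. Define
\[
Y(x)=\{v\in V : p_v\nmid x\},\qquad
L=\{x : Y(x)\text{ satisfies one of the conditions}\}.
\]
The integers $x$ for which $Y(x)$ satisfies $(P,N)$ form a union of classes of modulus $\prod_{v\in P\cup N}p_v\leq k^{21k}$. Different conditions give disjoint sets. By Proposition~\ref{prop:cycles}, $L$ has a UFA with at most $k2^kk^{21k}\leq k^{23k}$ states.

Suppose that $\overline L$ has an NFA with $s$ states. The language $L$ is cyclic with period $\Pi$, and $0\notin L$. Lemma~\ref{lem:cover}, applied to $G=\Z/\Pi\Z$, gives a divisor $q\leq s^2$ of $\Pi$ with no multiple in $L$. Let $Z=\{v : p_v\mid q\}$. If $Z$ missed the set $P$ of some condition, then $x=\Pi/\prod_{v\in P}p_v$ would be a multiple of $q$ with $Y(x)=P$, and so $x\in L$. Hence $|Z|>k^2/2$, and $s^2\geq q>k^{k^2/2}$.
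\end{proof}

Given $n$, take the largest $k$ with $k^{23k}\leq n$. Then $k\log k=\Theta(\log n)$ and $k=\Theta(\lambda(n))$, so $k^{k^2/4}=n^{\Omega(\lambda(n))}$. This is the lower bound of Theorem~\ref{thm:main}.

\subsection{Proof of the upper bound}

The next lemma is an arithmetic form of the classical conversion of certificates into decision trees~\cite{BI87}. Successive refinement of residue classes also underlies the bound of~\cite{CDG23}. Our gain comes from grouping prime factors into blocks of size about $\log^2n$, so that each refinement makes that much progress. We state the lemma for two families, as Section~\ref{sec:union} needs this form.

\begin{lemma}\label{lem:refine}
Let $\cA$ and $\cB$ be families of classes, each of weight at most $n$, such that any $A\in\cA$ and $B\in\cB$ are equal or disjoint. Then $\Z$ has a partition into classes, of weight at most $n^{(1/2+o(1))\lambda(n)}$, in which every part $X$ satisfies:
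\begin{equation}\label{eq:leaf}
\text{no $A\in\cA$ meets $X$,\quad or\quad every $B\in\cB$ that meets $X$ contains $X$.}\tag{$*$}
\end{equation}
If $\cA=\cB$, the constant $1/2$ can be replaced by $1/4$.
\end{lemma}
\begin{proof}
Assume that $n$ is large, and set
\[
\tau=\lceil\log\log n\rceil,\qquad y=\frac{(\log n)^2}{\tau^4},\qquad M=n^{1+1/\tau},\qquad h=\left\lfloor\frac{\log M}{\log y}\right\rfloor.
\]
Since $\log y=(2-o(1))\log\log n$, we have $h=(1/2+o(1))\lambda(n)$. We write $\nu_p(x)$ for the exponent of the prime $p$ in $x$.

\smallskip\noindent\textbf{Rounding the moduli.}
The \emph{atom} of a prime $p$ is its least power $p^{b_p}$ that is at least $y$. It equals $p$ if $p\geq y$, and it is less than $y^2$ otherwise. Let $m_0=\prod_{p<y}p^{\tau b_p}$. Then
\[
\log m_0\leq2y\tau\log y\leq4(\log n)^2/\tau^2,
\]
so $m_0=n^{o(\lambda(n))}$. For a modulus $q$, define
\[
\hat q=\prod_{p\,:\,\nu_p(q)>\nu_p(m_0)}p^{\,b_p\lceil\nu_p(q)/b_p\rceil}.
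\]
This is a product of atoms, and $q$ divides $\lcm(m_0,\hat q)$. Rounding changes the exponent of a prime in this product only if $p<y$. It then adds less than $b_p$ to an exponent larger than $\tau b_p$. Hence $\hat q\leq q^{1+1/\tau}$. It follows that the numbers $\hat q$, taken over the distinct moduli $q$ of either family, sum to at most $M$. In particular each is a product of at most $h$ atoms, counted with multiplicity.

\smallskip\noindent\textbf{Refining the classes.}
We build a forest of classes. Its roots, at depth $0$, are the classes of modulus $m_0$. A node that satisfies~\eqref{eq:leaf} is a leaf. At any other node $X$, of modulus $m$, choose $A\in\cA$ that meets $X$, and let $q$ be its modulus. The children of $X$ are the classes of modulus $\lcm(m,\hat q)$ contained in $X$. Every modulus in the forest is a multiple of $m_0$ and a product of atoms.

\begin{claim}
Suppose that $B\in\cB$, of modulus $r$, meets a node of depth $j$ and modulus $m$ without containing it. Then $\gcd(\hat r,m)$ is a proper divisor of $\hat r$, and is a product of at least $j$ atoms.
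\end{claim}

The hypothesis gives $r\nmid m$. As $r$ divides $\lcm(m_0,\hat r)$, also $\hat r\nmid m$, so the divisor is proper.

We count the atoms by induction on the depth, the case of a root being trivial. Let $X$ be a node of modulus $m$ refined by $A$, and let $X'$ be a child, of modulus $m'$. Suppose that $B$ meets $X'$ without containing it. Then the same is true of $X$. The modulus of $A$ divides $m'$, so $A$ contains $X'$ or avoids it. Hence $B\neq A$, and $B$ is disjoint from $A$.

Pick $a\in A\cap X$. The class $B$ meets $a+m\Z=X$, but it does not meet $a+m'\Z\subseteq A$. By the Chinese remainder theorem, $\gcd(r,m')\neq\gcd(r,m)$. So some prime $p$ has $\nu_p(m)<\nu_p(r)$ and $\nu_p(m)<\nu_p(m')$. The first inequality gives $\nu_p(r)>\nu_p(m_0)$, and therefore $\nu_p(\hat r)\geq\nu_p(r)>\nu_p(m)$. Thus $\gcd(\hat r,m')$ has at least one more atom than $\gcd(\hat r,m)$. This proves the claim.

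Since $\hat r$ has at most $h$ atoms, every node of depth $h$ is a leaf. The leaves form the required partition.

\smallskip\noindent\textbf{Bounding the weight.}
Let $\sigma_j$ be the weight of the nodes of depth $j$. We have $\sigma_0=m_0$. Since $\lcm(m,\hat q)\leq m\hat q$, we also have $\sigma_{j+1}\leq M\sigma_j$. So the leaves have weight at most $(h+1)m_0M^h=n^{(1/2+o(1))\lambda(n)}$.

If $\cA=\cB$, then at every inner node some class of $\cA$ meets the node without containing it, and we choose such a class as $A$. At depth $j$ the claim gives $\gcd(\hat q,m)\geq y^j$, and so $\sigma_{j+1}\leq\sigma_jM/y^j$. Using $M/y<y^h\leq M$, we bound the weight by
\[
(h+1)\,m_0\,M^h\,y^{-h(h-1)/2}\leq(h+1)\,m_0\,M^h\,(M/y)^{-(h-1)/2}=n^{(1/4+o(1))\lambda(n)}.\qedhere
\]
\end{proof}

Now let $L$ be the language of a unary UFA with $n$ states. Apply Lemma~\ref{lem:refine} with $\cA=\cB$ the disjoint classes given by Proposition~\ref{prop:normal}. Every part is either disjoint from $\bigcup\cA$ or contained in it. The union of the parts of the first kind agrees with $\overline L$ beyond a threshold $O(n^2)$. Proposition~\ref{prop:cycles} turns these parts into a UFA for $\overline L$ of the required size. This completes the proof of Theorem~\ref{thm:main}.\qed

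\section{Union and Separation}\label{sec:union}

The remaining two problems have the same order of growth, and for the second we obtain the exact constant.

\begin{theorem}\label{thm:union}
The union of two unary UFAs with $n$ states is recognised by a UFA with at most $n^{(1/4+o(1))\lambda(n)}$ states. Conversely, for all large $n$ there are two unary UFAs with at most $n$ states such that every UFA for their union has $n^{\Omega(\lambda(n))}$ states.
\end{theorem}

\begin{theorem}\label{thm:sep}
Any two unary NFAs with $n$ states and disjoint languages are separated by a UFA with at most $n^{(1/2+o(1))\lambda(n)}$ states. Conversely, for all large $n$ there is a unary language $L$ such that $L$ and $\overline L$ have NFAs with at most $n$ states, while every UFA for $L$ has at least $n^{(1/2-o(1))\lambda(n)}$ states.
\end{theorem}

In both problems the target language has a small NFA, so small covers exist. The lower bounds use the fact that the covers coming from a UFA must add up exactly.

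\begin{lemma}\label{lem:sum}
Let $L$ be cyclic with period $\Pi$, and recognised by a UFA with $s$ states. Then $\one_L$ is a nonnegative linear combination of indicator functions of classes whose moduli divide $\Pi$ and are at most $s$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:normal}, we have $\one_L(x)=\sum_X\one_X(x)$ for all large $x$, where the classes $X$ have moduli at most $s$. Both sides are periodic, so the identity holds on $\Z$. Let $\Pi'$ be a common multiple of $\Pi$ and of these moduli. Average the identity over the points $x+j\Pi$ with $0\leq j<\Pi'/\Pi$. The left side is unchanged. The indicator of $r+q\Z$ becomes $d/q$ times the indicator of $r+d\Z$, where $d=\gcd(q,\Pi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:union}}

The upper bound follows from Theorem~\ref{thm:main}, since $L_1\cup L_2$ is the disjoint union of $L_1$ and $\overline{L_1}\cap L_2$.

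For the lower bound we use a pointer function in the style of~\cite{GPW18}, and hide its pointers by polynomial secret sharing~\cite{Sha79}. A residue can hold a whole pointer at no extra cost, which is why no logarithmic factor is lost. Comparing inputs with zero, one and two marks in a column is an idea from lower bounds for the tribes function~\cite{HJ13}; see also~\cite{GJPW18}. The final step, a product of two signed measures, follows~\cite{GKY22}.

\paragraph{The function.}
Let $k$ be large, and let $\mathbb F$ be a field of prime order $r$ with $3k\leq r\leq6k$. A \emph{table} has $k$ columns, each with two kinds of cells:
\begin{itemize}
\item $r$ \emph{marks}, indexed by $\mathbb F$, each of which is set or unset;
\item $2k$ \emph{shares}, indexed by $[2k]$, each of which holds an element of $\mathbb F$.
\end{itemize}
Let $\varphi_i$ be the polynomial of degree less than $2k$ whose values at $1,\ldots,2k$ are the shares of column $i$. For $j\neq i$, column $i$ \emph{points} to the mark with index $\varphi_i(2k+j)$ in column $j$. A column \emph{wins} if all its own marks are unset and all the marks it points to are set. At most one column wins, since a winner forces a set mark in every other column. Let $f$ be $1$ on the tables with a winner and $0$ on the others.

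A \emph{term} prescribes the values of some cells, and we identify it with its indicator function. Choose a column $i$ and values for its shares. That column $i$ wins with these shares is expressed by a term on $r+2k+k-1\leq9k$ cells. These terms are pairwise disjoint, and their sum is $f$.

For a signed measure $\mu$ on tables, we write $\mu(g)$ for the integral of a function $g$.

\begin{lemma}\label{lem:measure}
There is a signed measure $\mu$ on tables such that $\mu(1)=1$, $\mu(f)=3$, and $\mu(T)\geq0$ for every term $T$ on at most $k^2/6$ cells.
\end{lemma}
\begin{proof}
We define probability distributions $D$, $D_i^-$ and $D_i^+$, for $i\in[k]$.
\begin{itemize}
\item Under $D$, each column has exactly one set mark. These marks and all the shares are uniform and independent.
\item Under $D_i^-$, the columns other than $i$ are drawn as in $D$. Column $i$ has no set mark, and its shares are uniform subject to pointing to the set mark of every other column.
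\item Under $D_i^+$, everything is as in $D$, except that column $i$ has a uniformly random pair of set marks.
\end{itemize}
The function $f$ is $1$ under $D_i^-$, and $0$ under $D$ and $D_i^+$. Hence
\[
\mu=\frac3k\sum_{i=1}^k(D_i^-+D_i^+)-5D
\]
satisfies $\mu(1)=1$ and $\mu(f)=3$.

Let $T$ be a term with $w_i$ cells in column $i$. We show that
\begin{equation}\label{eq:column}
D_i^-(T)+D_i^+(T)\geq2\Bigl(1-\frac{w_i}k\Bigr)D(T).
\end{equation}
We may assume $w_i<k$ and $D(T)>0$. A uniformly random polynomial of degree less than $2k$ takes independent uniform values at any $2k$ distinct points. The pointers of column $i$ involve $k-1$ points, and the shares that $T$ reads there involve fewer than $k$ others. So under $D_i^-$ too, these shares are uniform and independent of the other columns. The three probabilities in~\eqref{eq:column} therefore differ only in the factor contributed by the marks of column $i$.

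The term requires some number $b\leq w_i$ of these marks to be unset. As $D(T)>0$, it requires at most one to be set. The factors are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccc}
 & D & D_i^- & D_i^+\\\hline
\text{no mark required to be set} & \frac{r-b}{r} & 1 & \frac{r-b}{r}\bigl(1-\frac b{r-1}\bigr)\\
\text{one mark required to be set} & \frac1r & 0 & \frac2r\bigl(1-\frac b{r-1}\bigr)
\end{array}
\]
In each row, the last two entries sum to at least $2(1-\frac b{r-1})$ times the first. Since $r-1\geq k$, this proves~\eqref{eq:column}. Summing over $i$ gives $\mu(T)\geq(1-6w/k^2)D(T)$, where $w=\sum_iw_i$.
\end{proof}

\paragraph{The languages.}
Two tables have at most $16k^2$ cells in total. Assign to these cells distinct primes $p_v\in(6k,k^3]$, with product $\Pi$. Number the values of cell $v$ as $0,\ldots,d_v-1$, where $d_v\in\{2,r\}$. An integer $x$ describes a pair of tables, in which cell $v$ has the value $\min(x\bmod p_v,\,d_v-1)$. Let $L_1$ and $L_2$ be the sets of integers whose first, respectively second, table has a winner.

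Each $L_i$ is a disjoint union of classes with moduli at most $k^{27k}$. Such a family has weight at most $k^{54k}$. By Proposition~\ref{prop:cycles}, each $L_i$ has a UFA with at most that many states.

Suppose that $L_1\cup L_2$ has a UFA with at most $k^{k^2/6}$ states, and apply Lemma~\ref{lem:sum}. Each resulting modulus is a product of at most $k^2/6$ of the primes $p_v$. Evaluate the linear combination at the integers $x$ with $x\bmod p_v<d_v$ for all $v$. Modulo $\Pi$, these correspond bijectively to the pairs $(\theta,\theta')$ of tables. On them, the indicator of each class is either zero or a product $T(\theta)T'(\theta')$ of terms on at most $k^2/6$ cells. So
\[
f(\theta)+f(\theta')-f(\theta)f(\theta')
\]
is a nonnegative combination of such products, and its integral against $\mu\otimes\mu$ is nonnegative. But this integral equals $3+3-9=-3$, a contradiction.

Taking the largest $k$ with $k^{54k}\leq n$ gives the lower bound $k^{k^2/6}=n^{\Omega(\lambda(n))}$.\qed

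\subsection{Proof of Theorem~\ref{thm:sep}}

\paragraph{Upper bound.}
Let $\cA$ and $\cB$ be the families that Proposition~\ref{prop:normal} gives for the two languages $L_1$ and $L_2$. A class of $\cA$ and a class of $\cB$ are disjoint, since otherwise they would share arbitrarily large integers. Apply Lemma~\ref{lem:refine}. A part that meets some $A\in\cA$ meets no $B\in\cB$, because such a $B$ would contain the part and hence meet $A$. Take the union of the parts that meet $\bigcup\cA$, and make it agree with $L_1$ below the threshold $O(n^2)$. This language separates $L_1$ from $L_2$, and Proposition~\ref{prop:cycles} gives a UFA of the required size.

\paragraph{Lower bound.}
We use an AND--OR tree with few certificates, and the parity argument of Rivest and Vuillemin~\cite{RV76}. Let $\psi_0$ be a variable, and let
\[
\psi_{d+1}=(\psi_d\wedge\psi_d)\vee(\psi_d\wedge\psi_d),
\]
where the four copies use disjoint variables. By induction, $\psi_d$ has $4^d$ variables. Moreover $\psi_d$ and $\neg\psi_d$ have DNFs with $2^{2^d-1}$ and $4^{2^d-1}$ terms respectively, each term having $2^d$ variables.

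Fix $0<\varepsilon<1/2$, and let $\kappa=(1/2-\varepsilon)\lambda(n)$. Choose $d$ with $\sqrt\kappa/2<2^d\leq\sqrt\kappa$. Set $t=\lfloor\kappa/2^d\rfloor$ and $k=t2^d$, so that $k=(1-o(1))\kappa$ and $t<2\sqrt\kappa$. Let $\psi$ be the disjunction of $t$ conjunctions, each of $t$ copies of $\psi_d$, all on disjoint variables. Its set $V$ of variables has size $k^2$. Both $\psi$ and $\neg\psi$ have DNFs with at most $t^t4^k=2^{O(k)}$ terms, each having $k$ variables.

Assign the first $k^2$ primes $p_v$ to the variables, and let $\Pi$ be their product. Let $L$ be the set of $x$ such that $\psi$ holds when exactly the variables $v$ with $p_v\nmid x$ are true. Each $p_v$ is at most $k^{2+o(1)}$. By Proposition~\ref{prop:cycles}, $L$ and $\overline L$ have NFAs with at most
\[
2^{O(k)}k^{(2+o(1))k}=n^{1-2\varepsilon+o(1)}
\]
states, which is at most $n$ for large $n$.

For $Y\subseteq V$, let $x_Y$ be congruent to $1$ modulo $p_v$ for $v\in Y$, and to $0$ modulo the other $p_v$. For a function $g$ on $\Z$, put
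\[
\Delta(g)=\sum_{Y\subseteq V}(-1)^{|Y|}g(x_Y).
\]
If the modulus of a class $X$ divides $\Pi/p_v$ for some $v$, then $\Delta(\one_X)=0$, because the summands of $Y$ and $Y\cup\{v\}$ cancel for $v\notin Y$.

On the other hand, $\Delta(\one_L)$ has the same parity as the number of satisfying assignments of $\psi$, and this number is odd. Indeed, a single variable has an odd number of satisfying assignments and an odd number of falsifying ones. This property is preserved by conjunctions and disjunctions on disjoint variables.

Hence the linear combination in Lemma~\ref{lem:sum} must use the modulus $\Pi$ itself. Every UFA for $L$ therefore has at least
\[
\Pi\geq(k^2)!=k^{(2-o(1))k^2}=n^{((1-2\varepsilon)(1/2-\varepsilon)-o(1))\lambda(n)}
\]
states. Since $\varepsilon$ is arbitrary, the theorem follows.\qed

\section{Discussion}

We have determined the cost of complement and union for unary UFAs up to a constant factor in the exponent, and the cost of separation up to a factor $1+o(1)$ in the exponent. Two questions arise:
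\begin{itemize}
\item What are the leading constants for \textsc{Complement} and \textsc{Union}?
\item For which other classes of UFAs is complementation quasi-polynomial?
\end{itemize}

\noindent\textbf{Leading constants.}
Our upper bound has the constant $1/4$, so both operations are strictly cheaper than separation. The constants in our lower bounds are much smaller, and we did not optimise them. Matching $1/4$ with the present encoding would call for an unambiguous DNF of width $k$, with few distinct sets of variables, whose negation needs unambiguous width close to $k^2/2$. We also do not know whether the constant for \textsc{Complement} changes when the resulting automaton is allowed to be ambiguous.

\smallskip\noindent\textbf{Other classes.}
Both upper bounds rely on information that can be carried along the whole input: the image of a state under a permutation, or a residue. They say nothing about arbitrary UFAs over two letters, in which runs may split and die. Commutative languages are a natural next case, since their automata combine cycles with counters that saturate.

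\begin{thebibliography}{99}

\bibitem{BBG21}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour. In \emph{FOCS}, 2021.

\bibitem{BI87}
M.~Blum and R.~Impagliazzo.
Generic oracles and oracle classes. In \emph{FOCS}, 1987.

\bibitem{Chr86}
M.~Chrobak.
Finite automata and unary languages. \emph{Theoretical Computer Science}, 47:149--158, 1986.

\bibitem{Col15}
T.~Colcombet.
Unambiguity in automata theory. In \emph{DCFS}, LNCS 9118, pages 3--18, 2015.

\bibitem{CDG23}
W.~Czerwi\'nski, M.~D\k{e}bski, T.~Gogasz, G.~Hoi, S.~Jain, M.~Skrzypczak, F.~Stephan, and C.~Tan.
Languages given by finite automata over the unary alphabet. In \emph{FSTTCS}, LIPIcs 284, article 22, 2023. Full version: arXiv:2302.06435.

\bibitem{Deb17}
M.~D\k{e}bski.
Master's thesis, University of Warsaw, 2017. Cited after~\cite{CDG23}.

\bibitem{GJPW18}
M.~G\"o\"os, T.~S. Jayram, T.~Pitassi, and T.~Watson.
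Randomized communication versus partition number. \emph{ACM Transactions on Computation Theory}, 10(1), 2018.

\bibitem{GKY22}
M.~G\"o\"os, S.~Kiefer, and W.~Yuan.
Lower bounds for unambiguous automata via communication complexity. In \emph{ICALP}, 2022. arXiv:2109.09155.

\bibitem{GPW18}
M.~G\"o\"os, T.~Pitassi, and T.~Watson.
Deterministic communication vs.\ partition number. \emph{SIAM Journal on Computing}, 47(6), 2018.

\bibitem{HJ13}
P.~Harsha and R.~Jain.
A strong direct product theorem for the tribes function via the smooth-rectangle bound. In \emph{FSTTCS}, 2013.

\bibitem{JMW21}
I.~Jecker, N.~Mazzocchi, and P.~Wolf.
Decomposing permutation automata. In \emph{CONCUR}, 2021.

\bibitem{JMR91}
T.~Jiang, E.~McDowell, and B.~Ravikumar.
The structure and complexity of minimal NFA's over a unary alphabet. \emph{International Journal of Foundations of Computer Science}, 2(2):163--182, 1991.

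\bibitem{KM15}
O.~Kupferman and J.~Mosheiff.
Prime languages. \emph{Information and Computation}, 240:90--107, 2015.

\bibitem{Okh12}
A.~Okhotin.
Unambiguous finite automata over a unary alphabet. \emph{Information and Computation}, 212:15--36, 2012.

\bibitem{Pab26}
C.~Pabbaraju.
Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533, 2026.

\bibitem{Ras18}
M.~Raskin.
A superpolynomial lower bound for the size of non-deterministic complement of an unambiguous automaton. In \emph{ICALP}, LIPIcs 107, article 138, 2018.

\bibitem{RV76}
R.~L. Rivest and J.~Vuillemin.
On recognizing graph properties from adjacency matrices. \emph{Theoretical Computer Science}, 3(3):371--384, 1976.

\bibitem{Sha79}
A.~Shamir.
How to share a secret. \emph{Communications of the ACM}, 22(11):612--613, 1979.

\bibitem{SH85}
R.~E. Stearns and H.~B. Hunt III.
On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. \emph{SIAM Journal on Computing}, 14(3):598--611, 1985.

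\bibitem{To09}
A.~W. To.
Unary finite automata vs.\ arithmetic progressions. \emph{Information Processing Letters}, 109(17):1010--1014, 2009.

\bibitem{Yan91}
M.~Yannakakis.
Expressing combinatorial optimization problems by linear programs. \emph{Journal of Computer and System Sciences}, 43(3):441--466, 1991.

\end{thebibliography}

\end{document}
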